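\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Scal}{\mathcal S}

\title{A proof of the Coarse Halin Ray Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is an \emph{asymptotic minor} of a length space if it is a $K$-fat minor of that space for every $K$. Georgakopoulos and Papasoglu conjectured that if the disjoint union of $n$ rays is an asymptotic minor for every $n$, then so is the disjoint union of infinitely many rays. We prove this conjecture. The ray may be replaced by any connected minor of the half-grid, such as the double ray or any countable tree. The fatness drops only by a constant factor, and for rays in locally finite graphs we determine the loss exactly.
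\end{abstract}

\noindent{\bf Introduction.}
Halin proved that a graph with $n$ disjoint rays for every $n$ has infinitely many disjoint rays \cite{halin65}, and later showed the same for double rays \cite{halin70}. Georgakopoulos and Papasoglu proposed a coarse version of the first theorem, in the following terms. A graph $H$ is a \emph{$K$-fat minor} of a length space $X$ if there are connected sets $B_v\subseteq X$ for the vertices of $H$, and paths $P_{uv}$ from $B_u$ to $B_v$ for its edges, such that any two of these have distance at least $K$ unless they belong to a vertex and an incident edge.\footnote{In \cite{GP}, each $P_{uv}$ is an arc that meets the sets $B_w$ only in its ends. This can be arranged by replacing the $B_w$ with their closures and passing to subarcs. If $X$ is a graph, we use connected subgraphs and the graph distance. Connected sets are always nonempty.} It is an \emph{asymptotic minor} if it is a $K$-fat minor for all $K>0$. Write $R$ for the ray and $n\cdot H$ for the disjoint union of $n$ copies of $H$. The conjecture \cite[Conjecture~7.1]{GP} says that if $n\cdot R$ is an asymptotic minor of $X$ for every $n\in\mathbb N$, then so is $\omega\cdot R$.

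The textbook proof of Halin's theorem uses Menger's theorem, whose coarse analogue was refuted by Nguyen, Scott and Seymour \cite{NSS}. The closest earlier work is the coarse grid theorem of Albrechtsen and Hamann \cite{AH}, which takes the conclusion of the conjecture as its hypothesis: a one-ended locally finite graph with $\omega\cdot R$ as an asymptotic minor has the \emph{half-grid} $\mathbb Z\times\mathbb N$ as an asymptotic minor.

We prove the conjecture for all length spaces, with any connected minor of the half-grid in place of $R$ (Corollary~\ref{main}). For ordinary minors this more general statement is due to Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen \cite{ubi}. We derive it from a dichotomy for arbitrary collections of connected sets (Theorem~\ref{dichotomy}). If arbitrarily many of the sets are far apart, then either infinitely many are, or the sets obstruct each other so often that they can be assembled into a fat half-grid.

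Our handling of the finite families adapts the `thick tribes' of \cite{ubi}. In place of Menger's theorem we use a shrinking argument modelled on proofs of Pym's linkage theorem \cite{pym,DT}. The one graph-theoretic result we quote in the proofs is \emph{Halin's grid theorem} \cite{halin65}: if a graph has infinitely many disjoint rays, any two of which are joined by infinitely many disjoint paths, then it has the half-grid as a minor. We also use that every minor of a $K$-fat minor is a $K$-fat minor, as one sees by taking unions of the sets $B_v$ and $P_{uv}$.

\medskip
\noindent{\bf The construction.}
We first work in a graph $G$ of arbitrary cardinality, and identify paths with their vertex sets. Fix an integer $k\ge1$ and put
\[
r=\begin{cases}2k&\text{if $G$ is locally finite,}\\ 4k&\text{otherwise.}\end{cases}
\]
Two vertex sets are \emph{near} if their distance is at most $k$, and \emph{far} otherwise. Suppose that for every $n$ we are given a family $\Fcal_n$ of $n$ connected vertex sets at pairwise distance more than $r$. The elements of the disjoint union of these families are the \emph{members}.

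Call a set of members \emph{thin} if its intersections with the families $\Fcal_n$ have bounded size. The thin sets form a proper ideal, so there is an ultrafilter on the members that contains no thin set. We say that \emph{most} members have a property if those that have it form a set in this ultrafilter. Such a property is shared by arbitrarily many members of a single family. Note that
\begin{equation}\label{avoid}
\text{if $Z\subseteq V(G)$ is finite, most members have distance more than $2k$ from $Z$.}
\end{equation}
Indeed, if $r=4k$, then a ball of radius $2k$ meets at most one member of each family. If $G$ is locally finite, then the ball is finite and so meets boundedly many.

A vertex set is \emph{heavy} if it is near most members, and \emph{light} otherwise. Since we use an ultrafilter, a light set is far from most members, and a finite union of light sets is light. A \emph{team} is a finite sequence of heavy connected sets at pairwise distance more than $2k$. Every vertex is near at most one set of a team, and near at most one member of a family.

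The first lemma provides the rungs of our grid.

\begin{lemma}\label{rung}
Let $R_1,\dots,R_m$ be a team, let $Z$ be a finite vertex set, and let $I$ be a nonempty proper subset of $\{1,\dots,m\}$. Then there are $i\in I$, $j\notin I$ and a path from $R_i$ to $R_j$ that is far from $Z$ and from every $R_\ell$ with $\ell\ne i,j$.
\end{lemma}

\begin{proof}
By \eqref{avoid}, some member $S$ is near every $R_\ell$ and has distance more than $2k$ from $Z$. Among the paths in $S$ that start near some $R_i$ with $i\in I$ and end near some $R_j$ with $j\notin I$, take a shortest one. Its inner vertices are far from every $R_\ell$. Join its ends to $R_i$ and $R_j$, respectively, by paths of length at most $k$. Each vertex of these two paths is near $S$, and hence far from $Z$. It is also near $R_i$ or $R_j$, and hence far from the other sets of the team. So the resulting walk contains the desired path.
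\end{proof}

The second lemma links a team to a larger one.

\begin{lemma}\label{link}
Let $R_1,\dots,R_m$ be a team and let $Z$ be a finite vertex set. Then there are finite connected sets $C_1,\dots,C_m$ and a team $R'_1,\dots,R'_{m+1}$ such that
\begin{enumerate}
\item[\rm(i)] $C_i$ includes $Z\cap R_i$ and meets $R'_i$;
\item[\rm(ii)] $C_i$ is far from $C_j$ and from $R'_j$ whenever $j\ne i$;
\item[\rm(iii)] all the sets $C_i\setminus R_i$ and $R'_j$ are far from $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finite connected sets $Y_i$ with $Z\cap R_i\subseteq Y_i\subseteq R_i$. We need this lemma only when most members are heavy, and we include this among its hypotheses. By \eqref{avoid}, there is then a set $\Scal$ of $m+1$ heavy members of a single family, each of which is near every $R_i$ and has distance more than $2k$ from $Z\cup Y_1\cup\dots\cup Y_m$.

Consider finite connected sets $A_i$ with $Y_i\subseteq A_i\subseteq R_i$, and let $A$ be their union. For $S\in\Scal$, an \emph{$i$-path} in $S$ is a path in $S$ that ends near $A_i$ and is far from every $A_j$ with $j\neq i$. Let $U_i(S)$ be the set of first vertices of $i$-paths in $S$. Note that it contains all vertices of these paths.

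If $S$ is near $A$, then $S=U_1(S)\cup\dots\cup U_m(S)$. To see this, start at any vertex of $S$ and follow a path in $S$ until it first comes near $A$. Its last vertex is near exactly one $A_i$, so this is an $i$-path. As $S$ is heavy, it follows that some $U_i(S)$ is heavy.

A \emph{state} consists of sets $A_1,\dots,A_m$ as above and, for each $S\in\Scal$ near $A$, a choice of one index $i$ for which $U_i(S)$ is heavy. We say that $i$ \emph{owns} $S$; in this case $S$ is near $A_i$. Members far from $A$ have no owner. A state is \emph{good} if, for every $i$, either $i$ owns a member or $A_i$ is near all members of $\Scal$. Good states exist, since we can choose every $A_i$ near all members of $\Scal$. Take a good state with $|A|$ minimum.

We claim that no index owns two members. Suppose that $i$ does. Then $A_i\ne Y_i$, as $Y_i$ is far from all members of $\Scal$. Delete from $A_i$ a vertex $x$ whose distance from $Y_i$ in $G[A_i]$ is maximum. What remains is connected and includes $Y_i$. For $j\ne i$, the sets $U_j(S)$ do not shrink, so $j$ may keep all its members. The set $U_i(S)$ is unchanged unless $S$ is near $x$, and this holds for at most one $S\in\Scal$. If that member was owned by $i$, we choose its owner anew, or leave it without an owner if it is now far from $A$. As $i$ keeps at least one member, we obtain a smaller good state. This proves the claim.

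Thus some $S_{m+1}\in\Scal$ has no owner, which means that it is far from $A$. Since the state is good, every $i\le m$ owns a member $S_i$, and $S_1,\dots,S_{m+1}$ are distinct. Put $R'_{m+1}=S_{m+1}$. We define $C_i$ and $R'_i$ for $i\le m$ in two cases.

\smallskip
\emph{Case 1: $r=4k$.} For $y\in A_i$, let $U^y$ be the union of the $i$-paths in $S_i$ that end near $y$. These finitely many sets cover $U_i(S_i)$, so we can choose $y$ with $U^y$ heavy. Put $C_i=A_i$. Obtain $R'_i$ from $U^y$ by adding a shortest path from $y$ to each vertex of $U^y$ near $y$. Then $R'_i$ is heavy and connected, and (i) holds. The added vertices are near $y\in R_i$, and hence far from $A_j$ for $j\ne i$. This gives (ii). Every vertex of $R'_i$ is near $S_i$. This gives (iii), and shows that $R'_1,\dots,R'_{m+1}$ have pairwise distance more than $r-2k=2k$.

\smallskip
\emph{Case 2: $G$ is locally finite.} Each component of $G[U_i(S_i)]$ contains one of the finitely many vertices near $A_i$. So some component is heavy; call it $R'_i$. As $R'_i\subseteq S_i$ for all $i$, we obtain a team. Let $P_i$ be a path of length at most $k$ from $A_i$ to $R'_i$, and put $C_i=A_i\cup P_i$. Then (i) holds. Every vertex of $P_i$ is near both $R_i$ and $S_i$, so it is far from $Z$ and from all $R_j$ and $S_j$ with $j\ne i$.

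For (ii) and (iii) it remains to show that $P_i$ is far from $P_j$ for $j\ne i$. If $p\in P_i$ and $q\in P_j$, then
\[
\bigl(d(p,R_i)+d(q,R_j)\bigr)+\bigl(d(p,S_i)+d(q,S_j)\bigr)\le 2k .
\]
One of the two brackets is at most $k$. Since $d(R_i,R_j)>2k$ and $d(S_i,S_j)>2k$, we conclude that $d(p,q)>k$.
\end{proof}

\begin{proposition}\label{graphs}
Either infinitely many members are pairwise far, or the half-grid is a $(k+1)$-fat minor of $G$.
\end{proposition}

\begin{proof}
If most members are light, we pick light members one at a time, each far from those picked before. This never stops, as the union of the earlier ones is light.

So assume that most members are heavy. We proceed in steps $t=0,1,2,\dots$, grouped into phases $m=1,2,\dots$, where phase $m$ has $2m$ steps. Thus every phase begins with an even step. A step $t$ of phase $m$ starts with a team $R^t_1,\dots,R^t_m$; for $R^0_1$ we take any heavy member. It produces finite connected sets $C^t_1,\dots,C^t_m$ and possibly a path $Q^t$, called a \emph{rung}, between two sets of the team. Let $W^t$ be the union of all the sets $C^s_i$ and rungs $Q^s$ with $s<t$. This set is finite.

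To carry out step $t$, view the earlier rungs of the current phase as edges of a graph on $\{1,\dots,m\}$, and let $I$ be the component containing $1$. If $t$ is even and $I\ne\{1,\dots,m\}$, we obtain $Q^t$ from Lemma~\ref{rung} with $Z=W^t$. Otherwise there is no rung, and we put $Q^t=\emptyset$. Next we apply Lemma~\ref{link} with $Z=W^t\cup Q^t$ to obtain the sets $C^t_i$ and the next team. We discard the last set of that team unless $t$ is the last step of its phase. As phase $m$ has $m$ even steps, its rungs connect all of $\{1,\dots,m\}$.

We determine which of the constructed sets are near. The rung $Q^t$ is far from everything constructed in earlier steps, and $C^t_i$ is far from $C^t_j$ for $j\ne i$ by (ii). Let $Y$ be a set $C^s_j$ with $s<t$ or a rung $Q^s$ with $s\le t$. By (iii), the set $C^t_i$ is far from $Y$ whenever $R^t_i$ is. Now $R^t_i$ is far from
\begin{itemize}
\item $W^{t-1}\cup Q^{t-1}$, by (iii) at step $t-1$;
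\item $C^{t-1}_j$ for $j\ne i$, by (ii) at step $t-1$;
\item $Q^t$, unless $Q^t$ has an end in $R^t_i$, by Lemma~\ref{rung}.
\end{itemize}
Hence the only pairs that can be near are the pairs $C^{t-1}_i,C^t_i$, and the pairs $Q^t,C^t_i$ where $Q^t$ has an end in $R^t_i$. By (i), the two sets in each such pair intersect.

Let $\Gamma$ have a vertex $(i,t)$ for every set $C^t_i$ with $t$ even. Join $(i,t)$ to $(i,t+2)$, and join $(i,t)$ to $(j,t)$ if $Q^t$ is a rung between $R^t_i$ and $R^t_j$. Represent the vertex $(i,t)$ by $C^t_i$, an edge of the first kind by a path in $C^{t+1}_i$ from $C^t_i$ to $C^{t+2}_i$, and an edge of the second kind by $Q^t$. By the previous paragraph, this exhibits $\Gamma$ as a $(k+1)$-fat minor of $G$.

For each $i$, the vertices $(i,t)$ form a ray in $\Gamma$. The vertices from phase $m$ induce a connected subgraph that meets the first $m$ of these rays. So any two of the rays are joined by infinitely many disjoint paths. By Halin's grid theorem, the half-grid is a minor of $\Gamma$.
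\end{proof}

\noindent{\bf Length spaces.}
We now transfer Proposition~\ref{graphs} to length spaces and deduce the conjecture.

\begin{theorem}\label{dichotomy}
Let $X$ be a length space and let $L>4K>0$. Let $\Dcal$ be a collection of connected subsets of $X$ that contains, for every $n$, some $n$ sets at pairwise distance at least $L$. Then $\Dcal$ contains infinitely many sets at pairwise distance at least $K$, or the half-grid is a $K$-fat minor of $X$.
\end{theorem}

\begin{proof}
Choose an integer $k\ge2$ so large that $\delta=K/(k-1)$ satisfies $4k\delta\le L$. Let $G$ be the graph on $X$ in which distinct points are adjacent if their distance is less than $\delta$. As $X$ is a length space, for every integer $j\ge1$ we have
\[
d_G(x,y)>j\quad\Longleftrightarrow\quad d_X(x,y)\ge j\delta .
\]
Every $D\in\Dcal$ is connected in $G$, because the components of $G[D]$ are open in $D$. So $\Dcal$ provides families $\Fcal_n$ to which Proposition~\ref{graphs} applies.

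In its first outcome, infinitely many sets of $\Dcal$ have pairwise distance at least $k\delta>K$ in $X$. In its second outcome, replace each edge of $G$ used by the fat half-grid with a path in $X$ of length less than $\delta$. Each point of such a path is within $\delta/2$ of one of its ends. So sets that were far in $G$ now have distance at least $k\delta-\delta=K$.
\end{proof}

\begin{corollary}\label{main}
Let $H$ be a connected minor of the half-grid, let $X$ be a length space, and let $L>4K>0$. If $n\cdot H$ is an $L$-fat minor of $X$ for every $n$, then $\omega\cdot H$ is a $K$-fat minor of $X$. In particular, if $n\cdot H$ is an asymptotic minor of $X$ for every $n$, then so is $\omega\cdot H$.
\end{corollary}

\begin{proof}
For each $L$-fat $H$-minor of $X$, take the union of its sets $B_v$ and $P_{uv}$. These unions are connected, so Theorem~\ref{dichotomy} applies to them. Its first outcome is a $K$-fat $\omega\cdot H$.

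For the second outcome, it suffices to see that $\omega\cdot H$ is a minor of the half-grid. The wedges $\{(x,y): jx<y<(j+1)x\}$ for $j=1,2,\dots$ are disjoint. Each of them contains infinitely many disjoint rays in a single end, and so has the half-grid, and hence $H$, as a minor.
\end{proof}

The case $H=R$ is the conjecture of Georgakopoulos and Papasoglu.

\medskip
\noindent{\bf Sharpness.}
Some loss of fatness is unavoidable. For locally finite graphs our bound is exact.

\begin{proposition}
Let $K\ge2$ be an integer. If a locally finite graph has $n\cdot R$ as a $(2K-1)$-fat minor for every $n$, then it has $\omega\cdot R$ as a $K$-fat minor. This is false with $2K-2$ in place of $2K-1$.
\end{proposition}

\begin{proof}
Put $k=K-1$. The first assertion follows from Proposition~\ref{graphs} with $r=2k$, as the half-grid contains $\omega\cdot R$.

For the second, take disjoint rays $R_{n,i}=v^n_{n,i}v^{n+1}_{n,i}\dots$ for $1\le i\le n$. Let $V_t$ be the finite set of vertices with superscript $t$. Whenever $v^t_{n,i},v^t_{n',i'}\in V_t$ and $n\ne n'$, join them by a new path of length $k$. The resulting graph $G$ is locally finite.

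The rays $R_{n,1},\dots,R_{n,n}$ have pairwise distance at least $2k$. Cut each of them into consecutive subpaths, each so long that the tail after it has distance at least $2k$ from all subpaths before it. This is possible as balls are finite. Using these subpaths alternately for vertices and edges, we see that $n\cdot R$ is a $2k$-fat minor of $G$.

Now let $Q$ and $Q'$ be rays in $G$ at distance more than $k$. For all large $t$, both meet $V_t$. A vertex of $Q\cap V_t$ and a vertex of $Q'\cap V_t$ must have the same first subscript, so all vertices of $(Q\cup Q')\cap V_t$ do. Hence $Q$ and $Q'$ use only finitely many of the new paths, and they have tails in $R_{n,i}$ and $R_{n,i'}$ for a common $n$. It follows that every set of rays at pairwise distance more than $k$ is finite. Since a $K$-fat $\omega\cdot R$ in a locally finite graph contains an infinite such set, $G$ has no such minor.
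\end{proof}

\begin{thebibliography}{9}

\bibitem{AH}
Sandra Albrechtsen and Matthias Hamann.
\newblock A coarse Halin Grid Theorem with applications to quasi-transitive, locally finite graphs.
\newblock arXiv:2507.12973, 2025.

\bibitem{ubi}
Nathan Bowler, Christian Elbracht, Joshua Erde, J.~Pascal Gollin, Karl Heuer, Max Pitz, and Maximilian Teegen.
\newblock Ubiquity of graphs with nowhere-linear end structure.
\newblock {\em J. Graph Theory}, 103(3):564--598, 2023.

\bibitem{DT}
Reinhard Diestel and Carsten Thomassen.
\newblock A Cantor--Bernstein theorem for paths in graphs.
\newblock {\em Amer. Math. Monthly}, 113:161--166, 2006.

\bibitem{GP}
Agelos Georgakopoulos and Panos Papasoglu.
\newblock Graph minors and metric spaces.
\newblock arXiv:2305.07456, 2023.

\bibitem{halin65}
Rudolf Halin.
\newblock \"Uber die Maximalzahl fremder unendlicher Wege in Graphen.
\newblock {\em Math. Nachr.}, 30:63--85, 1965.

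\bibitem{halin70}
Rudolf Halin.
\newblock Die Maximalzahl fremder zweiseitig unendlicher Wege in Graphen.
\newblock {\em Math. Nachr.}, 44:119--127, 1970.

\bibitem{NSS}
Tung Nguyen, Alex Scott, and Paul Seymour.
\newblock A counterexample to the coarse Menger conjecture.
\newblock {\em J. Combin. Theory Ser. B}, 173:68--82, 2025.

\bibitem{pym}
John S. Pym.
\newblock The linking of sets in graphs.
\newblock {\em J. London Math. Soc.}, 44:542--550, 1969.

\end{thebibliography}

\end{document}
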